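\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Real powers of finite free convolutions and Hadamard products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free convolution power $\mu^{\boxplus t}$ of a probability measure exists for every real $t\geq1$. Arizmendi and Perales found that the corresponding statement for real-rooted polynomials is false. We determine the correct range of exponents: the $t$-th finite free power of every real-rooted polynomial of degree $d$ is real-rooted if and only if $t$ is a non-negative integer or $t\geq d-2$. The proof rests on a commutation relation between finite free powers and Boolean powers, and it applies to stable polynomials in several variables.

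We then turn to multiplicative convolutions. For the finite free one, the critical exponent is again $d-2$. For the Hadamard product, we prove that all real powers beyond an absolute constant preserve real-rootedness and Hurwitz stability, in every degree.
\end{abstract}

\section{Introduction}
Finite free probability, initiated by Marcus, Spielman and Srivastava \cite{MSS}, studies two operations $\boxplus_d$ and $\boxtimes_d$ on polynomials of degree $d$. They give the expected characteristic polynomials of sums and products of randomly rotated matrices, and they approach the free convolutions as $d\to\infty$. By theorems of Walsh and Szeg\H{o}, the first preserves real zeros and the second preserves non-negative zeros. Many theorems of free probability have exact counterparts at fixed $d$; the information inequalities of \cite{GSS} are a recent example. Our subject is the counterpart of the existence of convolution powers.

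Nica and Speicher \cite{NS} proved that $\mu^{\boxplus t}$ is a probability measure for all real $t\geq1$. For a monic polynomial $p$ of degree $d$, one defines $p^{\boxplus t}$ by multiplying the finite free cumulants by $t$, and the problem is to decide when its zeros are real. Arizmendi and Perales \cite{AP} showed that, for real-rooted $p$, this happens once $t$ exceeds a number depending on $p$. They also observed that $t\geq1$ is not enough: $(x^4-x^3)^{\boxplus 4/3}$ has non-real zeros. To our knowledge, the exponents that work for all $p$ of a given degree have not been determined. Repeated differentiation does approximate free powers by real-rooted polynomials (see \cite{HK,CJ}), but it lowers the degree and does not answer this question.

We solve the problem. Put
\[
W_m:=\{0,1,2,\dots\}\cup[m,\infty).
\]
For $d\geq2$, the admissible exponents $t\geq0$ are exactly those in $W_{d-2}$ (Theorem \ref{main}). The same holds for real stable polynomials in several variables. As an application, we find all $t$ for which the $t$-characteristic polynomials of Hermitian matrices, used by Ravichandran and Leake \cite{RL} in the paving problem, are real-rooted.

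The proof has a parallel in the work of Arizmendi and Hasebe \cite{AH}. They study the existence of free powers through Boolean powers, which exist for all $t\geq0$, by means of a commutation relation of Belinschi and Nica \cite{BN}. We find a relation of this kind for polynomials. It expresses a free power of exponent $t$ and degree $d$ through a Boolean power of exponent $t$ and a free power of exponent $t-1$ and degree $d-1$. Since the Boolean power causes no obstruction, induction applies.

The set $W_{d-2}$ is familiar from the theorem of FitzGerald and Horn \cite{FH} on entrywise powers of positive semidefinite $d\times d$ matrices. The device of lowering the size and the exponent together is theirs, as is that of differentiating a power along a path. We use the latter to prove that the positive exponents admissible for $\boxtimes_d$ are also those in $W_{d-2}$ (Theorem \ref{mult}).

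The same question is older for the Hadamard power $f^{[t]}=\sum c_k^tx^k$ of a polynomial $f=\sum c_kx^k$ with positive coefficients. Integer powers preserve real-rootedness by Malo's theorem, and Hurwitz stability by a theorem of Garloff and Wagner \cite{GW}. Both statements were expected to extend to all $t\geq1$, and both extensions are false; see \cite{WZ} for the first and \cite{GT,BiB} for the second. The sufficient conditions known to us depend on the polynomial or grow with its degree \cite{WZ,BBK}. For example, Newton's inequalities give real-rootedness for $t>\log2/\log(1+2/d)$. We show that an absolute constant suffices for both properties (Theorems \ref{had} and \ref{hur}). This part needs an additional saddle point argument, and we do not find the best constant.

Section \ref{pre} fixes notation and states the results that we quote. Section \ref{add} treats additive powers and Section \ref{mul} treats multiplicative ones. The saddle point estimates are deferred to the Appendix.

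\section{Preliminaries}\label{pre}
\subsection{Additive finite free convolution}
Let $\C^+$ be the open upper half-plane. A polynomial in $z=(z_1,\dots,z_n)$ is \emph{stable} if it has no zero in $(\C^+)^n$. A real polynomial in one variable is stable exactly when it is real-rooted. A partial derivative of a stable polynomial is stable or zero \cite{BB}.

For $\bd=(d_1,\dots,d_n)$, let $\C_\bd[z]$ be the space of polynomials of degree at most $d_i$ in $z_i$, and put $|\bd|=\sum d_i$. We call $p\in\C_\bd[z]$ \emph{monic} if the coefficient of $z^\bd$ is one. Then
\[
p=\hat p(\partial)z^\bd
\]
for a power series $\hat p(s)$ with $\hat p(0)=1$, unique modulo the ideal generated by the $s_i^{d_i+1}$. For $f\in\C_\bd[z]$ and $t\in\R$ we set
\[
p\boxplus_\bd f:=\hat p(\partial)f,\qquad p^{\boxplus t}:=\hat p(\partial)^tz^\bd .
\]
In one variable, the finite free cumulants are normalized coefficients of $\log\hat p$, so this is the power considered in \cite{AP}.

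\begin{thm}[Walsh, Borcea--Br\"and\'en]\label{walsh}
If $r,f\in\C_\bd[z]$ are stable and $r$ is monic, then $r\boxplus_\bd f$ is stable.
\end{thm}
Indeed, by \cite[Theorem 1.1]{BB}, a linear operator $T$ on $\C_\bd[z]$ sends stable polynomials to stable polynomials or zero whenever $T[(z+w)^\bd]$ is stable in $(z,w)$. For $T=\hat r(\partial)$ this polynomial is $r(z+w)$, and $T$ is invertible.

In one variable we write a monic polynomial as
\[
p(x)=\sum_{k=0}^d(-1)^k\binom dk a_k(p)x^{d-k},\qquad\text{so that}\quad \hat p(s)=\sum_{k=0}^d a_k(p)\frac{(-s)^k}{k!}.
\]
Let $\PP_d(I)$ be the set of such polynomials with all zeros in $I$, and let $\R_+=[0,\infty)$. Moving the zeros by $x\mapsto\alpha x+\beta$ replaces $\hat p(s)$ with $e^{-\beta s}\hat p(\alpha s)$, that is,
\begin{equation}\label{affine}
a_k\mapsto\sum_j\binom kj\alpha^j\beta^{k-j}a_j .
\end{equation}
The zeros of $p^{\boxplus t}$ then move by $x\mapsto\alpha x+t\beta$. Every $p\in\PP_d(\R)$ satisfies Newton's inequalities $a_k^2\geq a_{k-1}a_{k+1}$ for $1\leq k\leq d-1$.

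\subsection{Multiplicative convolutions}
The convolution $\boxtimes_d$ multiplies the coefficients $a_k$. Accordingly, for $p\in\PP_d(\R_+)$ and $t>0$, we define $p^{\boxtimes t}$ by $a_k(p^{\boxtimes t})=a_k(p)^t$. A polynomial is \emph{Hurwitz stable} if all its zeros have negative real part. The following facts are classical; see \cite{RS} for (1), (2), (4) and \cite{Ku} for (3).

\begin{thm}\label{classical}
Let $b_0,\dots,b_d$ and $c_0,\dots,c_d$ be positive.
\begin{enumerate}[\rm(1)]
\item {\rm(Szeg\H{o})} If $\sum\binom dk c_kx^k$ is real-rooted, then the linear map $x^k\mapsto c_kx^k$ preserves the stability of complex polynomials of degree $d$.
\item {\rm(Malo)} If $\sum b_kx^k$ and $\sum c_kx^k$ are real-rooted, so is $\sum b_kc_kx^k$.
\item {\rm(Hutchinson, Kurtz)} If $c_k^2>4c_{k-1}c_{k+1}$ for $0<k<d$, then $\sum c_kx^k$ has $d$ distinct real zeros.
\item {\rm(Hermite--Biehler)} $\sum c_kx^k$ is Hurwitz stable if and only if it equals $c_0\prod_j(1+\lambda_jx^2)+c_1x\prod_j(1+\mu_jx^2)$ with $\lambda_1>\mu_1>\lambda_2>\mu_2>\dots>0$.
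\end{enumerate}
\end{thm}

\subsection{Boolean powers}
If $G_\mu$ is the Cauchy transform of a probability measure $\mu$, put $K_\mu(z)=z-1/G_\mu(z)$. For every $u\geq0$, the Boolean power $\mu^{\uplus u}$ is the probability measure with $K_{\mu^{\uplus u}}=uK_\mu$ \cite{SW}.

Suppose that $d_1\geq1$ and put $\bd'=(d_1-1,d_2,\dots,d_n)$. We use three operators from $\C_\bd[z]$ to $\C_{\bd'}[z]$:
\[
D=\frac{1}{d_1}\partial_1,\qquad N=z_1\partial_1-d_1,\qquad B_{w,u}=w\partial_1-uN .
\]
If $p\in\PP_d(\R)$ has empirical zero distribution $\mu$, then $K_\mu=Np/p'$, and so
\[
B_{w,u}p=p'\cdot(w-K_{\mu^{\uplus u}}).
\]
Thus $B_{w,u}p$ encodes the $u$-th Boolean power. The existence of Boolean powers takes the following form, which is a version of Laguerre's theorem on polar derivatives.

\begin{lem}\label{boole}
If $p\in\C_\bd[z]$ is monic and stable, then $B_{w,u}p$ is stable for all $w\in\C^+$ and $u\geq0$.
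\end{lem}
\begin{proof}
Fix $z\in(\C^+)^n$. The polynomials $\partial_1p$ and $\partial_1^{d_1}p$ are non-zero, hence stable. So $p(\,\cdot\,,z_2,\dots,z_n)$ has exactly $d_1$ zeros $\lambda_j$, and $\im\lambda_j\leq0$. The number $d_1p(z)/\partial_1p(z)$ is the harmonic mean of the $z_1-\lambda_j$. These lie in the half-plane $\{\zeta:\im\zeta\geq\im z_1\}$, whose image under $\zeta\mapsto1/\zeta$ is convex, so the harmonic mean lies there too. Therefore $K=Np(z)/\partial_1p(z)$ has $\im K\leq0$, and $B_{w,u}p(z)=\partial_1p(z)(w-uK)\neq0$.
\end{proof}

\section{On additive powers of polynomials}\label{add}
\subsection{On free powers and Boolean powers}
If $\omega_t$ is the subordination function of $\mu^{\boxplus t}$, then
\[
K_{(\mu^{\boxplus t})^{\uplus u}}=K_{\mu^{\uplus tu}}\circ\omega_t .
\]
This identity underlies the commutation relation used in \cite{BN,AH}. In its finite version, composition with $\omega_t$ is replaced by a convolution in one degree less.

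\begin{prop}\label{comm}
Let $p\in\C_\bd[z]$ be monic, with $d_1\geq1$. For $t,u\in\R$ and $w\in\C$,
\[
B_{w,u}(p^{\boxplus t})=(Dp)^{\boxplus(t-1)}\boxplus_{\bd'}B_{w,tu}\,p .
\]
\end{prop}
\begin{proof}
Let $T=\hat p(\partial)^{t-1}$. Since $Dp=\hat p(\partial)z^{\bd'}$, the operator $T$ acts on $\C_{\bd'}[z]$ as convolution with $(Dp)^{\boxplus(t-1)}$. Clearly $\partial_1(p^{\boxplus t})=T\partial_1p$. Moreover $N\partial^\alpha z^\bd=-\alpha_1\partial^\alpha z^\bd$ for every multi-index $\alpha$, so that
\[
NP(\partial)z^\bd=-\Big(s_1\frac{\partial P}{\partial s_1}\Big)(\partial)\,z^\bd
\]
for every power series $P$. Taking $P=\hat p^{\,t}$ and $P=\hat p$, we get $N(p^{\boxplus t})=t\,TNp$. The two identities give the claim.
\end{proof}

\begin{cor}\label{step}
Let $p$ be monic and stable and let $t\geq0$. If $(Dp)^{\boxplus(t-1)}$ is stable, then so is $p^{\boxplus t}$.
\end{cor}
\begin{proof}
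By Proposition \ref{comm}, Lemma \ref{boole} and Theorem \ref{walsh}, the polynomial $B_{w,1}(p^{\boxplus t})$ is stable for each $w\in\C^+$. Given $z\in(\C^+)^n$, choose $w=z_1$. The value of this polynomial at $z$ is then $d_1p^{\boxplus t}(z)$, which is therefore non-zero.
\end{proof}

We can now determine the admissible exponents. The case $n=1$ of (1) is the problem stated in the Introduction.

\begin{thm}\label{main}
Let $d=|\bd|\geq2$ and $t\geq0$.
\begin{enumerate}[\rm(1)]
\item The power $p^{\boxplus t}$ is stable for every monic stable $p\in\C_\bd[z]$ with real coefficients if and only if $t\in W_{d-2}$.
\item The power $p^{\boxplus t}$ is stable for every monic stable $p\in\C_\bd[z]$ if and only if $t\in W_{d-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
We prove sufficiency by induction on $d$, numbering the variables so that $d_1\geq1$. The case $t=0$ is trivial. If $m\geq1$ and $0<t\in W_m$, then $t-1\in W_{m-1}$. Since $Dp$ is monic and stable, and is real when $p$ is, Corollary \ref{step} gives the induction step in both parts.

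For (2), the induction starts at $d=1$, where $(z_1-a)^{\boxplus t}=z_1-ta$. For (1), it starts at $d=2$. A real monic polynomial then has the form $(z_1-a)^2-v$ or $(z_1-a)(z_2-b)-v$, and it is stable exactly when $v\geq0$. Taking the $t$-th power multiplies $a$, $b$ and $v$ by $t$.

For necessity, let $c\neq0$ satisfy $\im c\leq0$ and consider
\begin{equation}\label{extremal}
p=\Big(1-c\sum_i\partial_i\Big)z^\bd=z^\bd\Big(1-c\sum_i\frac{d_i}{z_i}\Big).
\end{equation}
It is stable, because $\im\sum d_i/z_i<0\leq\im(1/c)$ on $(\C^+)^n$. The restriction of $p^{\boxplus t}$ to $z_1=\dots=z_n=x$ is $q=(1-c\partial_x)^tx^d$, for which
\[
a_k(q)=c^k\,t(t-1)\cdots(t-k+1).
\]
If $c=1$, then
\[
a_{d-1}(q)^2-a_{d-2}(q)a_d(q)=a_{d-2}(q)^2\,(t-d+2).
\]
This is negative for $t\notin W_{d-2}$, so $q$ is not real-rooted. It remains to exclude $d-2<t<d-1$ in (2). For such $t$ and $c=1$, the polynomial $q$ is real-rooted by (1), and the product $a_d(q)$ of its zeros is negative. So it has a negative zero. Passing to $c=-i$ multiplies the zeros by $-i$ and produces a zero in $\C^+$.
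\end{proof}

Applying (2) to all half-planes, by means of affine maps, gives a statement of Gauss--Lucas type.
\begin{cor}
Let $p$ be a monic complex polynomial of degree $d$ in one variable, and let $C$ be the convex hull of its zeros. For $t\in W_{d-1}$, the zeros of $p^{\boxplus t}$ lie in $tC$.
\end{cor}

\subsection{On a divisibility indicator}
By analogy with the quantity $\widetilde\phi$ of \cite{AH}, we define for $p\in\PP_d(\R)$
\[
\tau(p):=\inf\{s\geq0: p^{\boxplus t}\in\PP_d(\R)\text{ for all }t\geq s\}.
\]
It is invariant under invertible real affine maps of the zeros. Theorem \ref{main} gives $\tau(p)\leq d-2$, and the extremal polynomials can be identified.

\begin{prop}
Let $d\geq3$ and $p\in\PP_d(\R)$. Then $\tau(Dp)\leq\tau(p)\leq\tau(Dp)+1$. Moreover, $\tau(p)=d-2$ if and only if $p=(x-a)^{d-1}(x-b)$ with $a\neq b$.
\end{prop}
\begin{proof}
The first inequality follows from $D(p^{\boxplus t})=(Dp)^{\boxplus t}$ and Rolle's theorem, and the second from Corollary \ref{step}. The polynomials $(x-a)^{d-1}(x-b)$ are affine images of (\ref{extremal}) with $n=c=1$, so their indicator is $d-2$.

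Conversely, if $\tau(p)=d-2$, then the cubic $r=D^{d-3}p$ has $\tau(r)=1$. After a shift, $r=x^3-3vx-b$, and $v>0$ because $\tau(x^3)=0$. Its power $x^3-3tvx-tb$ is real-rooted for $t>0$ exactly when $4tv^3\geq b^2$. Hence $b^2=4v^3$, and $r$ has a zero of multiplicity exactly two. A multiple zero of the derivative of a real-rooted polynomial is a zero of the polynomial itself. So $p$ has a zero of multiplicity exactly $d-1$.
\end{proof}

\subsection{On deformed characteristic polynomials}
For an $n\times n$ matrix $A$, let
\[
{\det}_tA=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,t^{c(\sigma)}\prod_iA_{i\sigma(i)},
\]
where $c(\sigma)$ is the number of cycles. For Hermitian $A$ and positive integers $t$, the polynomial $\det_t(xI-A)$ is real-rooted \cite{BB2,RL}. Inequalities for $\det_t$ of positive semidefinite matrices, for real $t\geq n-1$, were proved by Frenkel \cite{Fr}.

\begin{cor}
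Let $n\geq2$ and $t>0$. The polynomial $\det_t(xI-A)$ is real-rooted for all Hermitian $n\times n$ matrices $A$ if and only if $t\in W_{n-2}$. In that case $\det_t(Z-A)$ is stable, where $Z=\operatorname{diag}(z_1,\dots,z_n)$.
\end{cor}
\begin{proof}
The polynomial $p=\det(Z-A)$ is real, stable and monic for $\bd=(1,\dots,1)$. With $S=\operatorname{diag}(s_1,\dots,s_n)$, we have $\hat p(s)=\det(I-SA)$, and hence $\hat p^{\,t}=\exp(-t\sum_k\operatorname{tr}(SA)^k/k)$. The coefficient of $\prod_{i\in J}s_i$ in this series is $(-1)^{|J|}\det_tA_J$, where $A_J$ is the principal submatrix. Thus
\[
p^{\boxplus t}(tz)=\sum_J(-1)^{|J|}{\det}_tA_J\prod_{i\notin J}(tz_i)={\det}_t(Z-A),
\]
and Theorem \ref{main} gives sufficiency. The matrix with all entries one yields (\ref{extremal}) with $c=1$, which gives necessity.
\end{proof}

\section{Powers for multiplicative convolutions}\label{mul}
\subsection{Finite free powers on the positive real line}
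Here the role of Proposition \ref{comm} is played by a differential equation, which describes how a multiplicative power reacts to a shift. Let $p\in\PP_d((0,\infty))$, and put $p_s(x)=p(x-s)$ and $q_s=p_s^{\boxtimes t}$ for $s\geq0$. Let $T_s$ be the linear map that multiplies $x^{d-1-k}$ by $a_{k+1}(p_s)^{t-1}$, for $0\leq k\leq d-1$.

\begin{prop}\label{flow}
We have $Nq_s=T_sNp_s$ and $\partial_sq_s=-t\,T_sp_s'$.
\end{prop}
\begin{proof}
For any monic $r$ of degree $d$,
\begin{equation}\label{shiftcoef}
\begin{split}
r'&=d\sum_{k=0}^{d-1}(-1)^k\binom{d-1}ka_k(r)x^{d-1-k},\\
Nr&=d\sum_{k=0}^{d-1}(-1)^k\binom{d-1}ka_{k+1}(r)x^{d-1-k}.
\end{split}
\end{equation}
The first identity follows. By (\ref{affine}), $\partial_sa_{k+1}(p_s)=(k+1)a_k(p_s)$. Together with $(k+1)\binom d{k+1}=d\binom{d-1}k$, this gives the second.
\end{proof}

\begin{thm}\label{mult}
Let $d\geq2$ and $t>0$. Then $p^{\boxtimes t}\in\PP_d(\R_+)$ for every $p\in\PP_d(\R_+)$ if and only if $t\in W_{d-2}$.
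\end{thm}
\begin{proof}
We prove sufficiency by induction. For $d=2$, real-rootedness means $a_1^2\geq a_2$, which all positive powers preserve. Let $d\geq3$ and $t\in W_{d-2}$. We may assume $t>1$ and, by continuity, that the zeros of $p$ are positive. Then all $a_k(q_s)$ are positive, so $q_s$ has no zero in $(-\infty,0]$.

If $\tilde p_s(x)=x^dp_s(1/x)$, then $Np_s(x)=-x^{d-1}\tilde p_s'(1/x)$. Hence $Np_s$ has $d-1$ positive zeros. By (\ref{shiftcoef}), its monic normalization has coefficients $a_{k+1}(p_s)/a_1(p_s)$. By induction, the $(t-1)$-th power of this normalization is real-rooted. Theorem \ref{classical}(1) now shows that $T_s$ preserves stability in degree $d-1$.

Apply this to $p_s'$, to $Np_s$, and to $B_{w,1}p_s$ for $w\in\C^+$. The last polynomial is stable by Lemma \ref{boole}, and its leading coefficient is $d(w-a_1(p_s))\neq0$. We find that, for $z\in\C^+$, the quotient
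\[
K_s(z):=\frac{T_sNp_s(z)}{T_sp_s'(z)}
\]
is finite, non-zero and different from every $w\in\C^+$. Thus $\im(1/K_s(z))\geq0$.

Suppose that $q_0$ has a zero $z(0)\in\C^+$, and extend it to a continuous family of zeros $z(s)$ of $q_s$. As long as $z(s)\in\C^+$, Proposition \ref{flow} gives $z(s)q_s'(z(s))=T_sNp_s(z(s))\neq0$. So the zero is simple, and implicit differentiation gives
\[
\frac{z'(s)}{z(s)}=\frac{t}{K_s(z(s))}.
\]
Consequently $\arg z(s)$ is non-decreasing. The zero could therefore leave $\C^+$ only through $(-\infty,0]$, which is impossible. Hence $\arg z(0)\leq\arg z(s)<\pi$ for all $s$. On the other hand, $a_k(p_s)\sim s^k$ as $s\to\infty$, so $s^{-td}q_s(s^tx)\to(x-1)^d$ and $z(s)/s^t\to1$. This contradiction proves that $q_0\in\PP_d(\R_+)$.

For necessity, we recover the additive power as a limit. Let $p\in\PP_d(\R)$ have zeros $\lambda_j$, and let $r_\varepsilon$ be the monic polynomial with zeros $1+\varepsilon\lambda_j$, where $\varepsilon>0$ is small. By (\ref{affine}),
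\[
a_k(r_\varepsilon)^t=\Big(\sum_{j=0}^d\binom kja_j(p)\varepsilon^j\Big)^t=\sum_{j\geq0}P_j(k)\varepsilon^j .
\]
Here $P_j$ is a polynomial of degree at most $j$. Its coefficient of $k^j$ is the coefficient of $s^j$ in $\hat p(-s)^t$, which is $a_j(p^{\boxplus t})/j!$ for $j\leq d$. By (\ref{affine}) again, the coefficient $a_m$ of $\varepsilon^{-d}r_\varepsilon^{\boxtimes t}(1+\varepsilon x)$ equals
\[
\varepsilon^{-m}\sum_{k=0}^m(-1)^{m-k}\binom mka_k(r_\varepsilon)^t=a_m(p^{\boxplus t})+O(\varepsilon),
\]
since an $m$-th difference annihilates $P_j$ for $j<m$. If all $r_\varepsilon^{\boxtimes t}$ are real-rooted, then so is $p^{\boxplus t}$. As $p$ was arbitrary, Theorem \ref{main} gives $t\in W_{d-2}$.
\end{proof}

\subsection{Hadamard powers of real-rooted polynomials}
The Hadamard power differs from the finite free multiplicative power by the factors $\binom dk^{t-1}$ in the coefficients. These factors remove the dependence on the degree. The main step is the following proposition, which is proved in the Appendix.

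\begin{prop}\label{simple}
There is an absolute constant $t_0\geq1$ with the following property. If $(p_k)$ is the law of a finite sum of independent non-degenerate Bernoulli variables and $t\geq t_0$, then $-1$ is not a multiple zero of $\sum p_k^tx^k$.
\end{prop}

\begin{thm}\label{had}
Let $f$ be a real-rooted polynomial of any degree with non-negative coefficients. For all real $t\geq t_0$, the polynomial $f^{[t]}$ is real-rooted, and its non-zero roots are simple.
\end{thm}
\begin{proof}
After removing a monomial factor, we may write $f=\sum c_kx^k=\prod_{j=1}^d(1+\lambda_jx)$ with $\lambda_j>0$. For $r>0$, the numbers $c_kr^k/f(r)$ form the law of a sum of independent Bernoulli variables with means $\lambda_jr/(1+\lambda_jr)$. By Proposition \ref{simple}, $-r^t$ is not a multiple zero of $f^{[t]}$. So all real zeros of $f^{[t]}$ are simple when $t\geq t_0$. It follows that the set of $t\in[t_0,\infty)$ for which $f^{[t]}$ is real-rooted is both open and closed in $[t_0,\infty)$. Newton's inequalities give $c_k^2>c_{k-1}c_{k+1}$, so this set contains all large $t$ by Theorem \ref{classical}(3).
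\end{proof}

\subsection{Hadamard powers of Hurwitz stable polynomials}
Once more, information on the exponent $t-1$ controls the motion of zeros at the exponent $t$. Fix $t\geq t_0+1$. For $\lambda\in\R_+^m$, let $f_\lambda=\prod(1+\lambda_jx)$. Define $\Phi(\lambda)\in\R_+^m$, with non-increasing entries, by $f_\lambda^{[t]}=f_{\Phi(\lambda)}$. The map $\Phi$ is continuous.

\begin{lem}\label{mono}
If $\lambda\geq\mu$ coordinatewise, then $\Phi(\lambda)\geq\Phi(\mu)$ coordinatewise.
\end{lem}
\begin{proof}
By continuity it is enough to work in $(0,\infty)^m$. Write $f=f_\lambda=\sum c_kx^k$ and $g=\partial f/\partial\lambda_j$, and let $Tx^k=c_k^{t-1}x^k$. By Theorems \ref{had} and \ref{classical}(2), $\sum\binom mkc_k^{t-1}x^k$ is real-rooted. So $T$ preserves stability in degree $m$.

Since $g/f=x/(1+\lambda_jx)$ maps $\C^+$ into itself, $g+wf$ is stable of degree $m$ for $w\in\C^+$. Hence $\im(Tg/Tf)\geq0$ on $\C^+$, and the residues of $Tg/Tf$ are non-positive. Now $Tf=f^{[t]}$ and $\partial f^{[t]}/\partial\lambda_j=t\,Tg$. Each zero $\xi=-1/\Phi(\lambda)_i$ of $f^{[t]}$ is simple, so
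\[
\frac{\partial\xi}{\partial\lambda_j}=-t\,\frac{Tg(\xi)}{(Tf)'(\xi)}\geq0.\qedhere
\]
\end{proof}

\begin{thm}\label{hur}
If $h$ is a Hurwitz stable polynomial of any degree with positive coefficients, then $h^{[t]}$ is Hurwitz stable for all real $t\geq t_0+1$.
\end{thm}
\begin{proof}
Write $h=c_0f_\lambda(x^2)+c_1xf_\mu(x^2)$ as in Theorem \ref{classical}(4). Append a zero to $\mu$, if necessary, so that $\lambda$ and $\mu$ have the same length. Then $\lambda\geq\mu$, and $(L,\mu)\geq(\lambda,0)$ for large $L$. As $L\to\infty$, we have $L^{-t}f_{(L,\mu)}^{[t]}\to xf_\mu^{[t]}$, so $\Phi(L,\mu)\to(\infty,\Phi(\mu))$. Also $\Phi(\lambda,0)=(\Phi(\lambda),0)$. Lemma \ref{mono} yields
\[
\Phi(\lambda)_1\geq\Phi(\mu)_1\geq\Phi(\lambda)_2\geq\Phi(\mu)_2\geq\cdots.
\]
By Theorem \ref{classical}(4) and approximation, the zeros of $h^{[t]}$ lie in the closed left half-plane.

In a fixed degree, $h\mapsto h^{[t]}$ is a homeomorphism of the set of polynomials with positive coefficients. So the image of the open set of Hurwitz stable polynomials is open. A member of this image cannot have a zero on the imaginary axis, since a small translate would then belong to the image and have a zero with positive real part.
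\end{proof}

\begin{rem}
The proof of Proposition \ref{simple} is by compactness and gives no numerical value of $t_0$. The counterexample in \cite{WZ} shows that $t_0=1$ is impossible.
\end{rem}

\appendix
\section{Appendix}
Let $S$ be a sum of $d\geq1$ independent Bernoulli variables with means $b_j\in(0,1)$. Let $(p_k)$ be its law, $m$ its mean and $V$ its variance. The sequence $(p_k)$ is log-concave by Newton's inequalities. We put $\rho_k=p_{k-1}p_{k+1}/p_k^2$ for $0\leq k\leq d$.

\subsection{Two estimates for Bernoulli sums}
The first estimate serves for bounded variance.

\begin{lem}\label{small}
We have $\rho_k\leq V/(V+p_k^2)$.
\end{lem}
\begin{proof}
Let $X,X'$ be independent copies of the set of successes, let $J=|X\triangle X'|/2$, and let $A$ be the event $|X|=|X'|=k$. Given $X\cap X'$ and $X\triangle X'$, all divisions of the latter set between $X$ and $X'$ are equally likely. Since $\binom{2j}{j-1}=\frac j{j+1}\binom{2j}j$, we get $\rho_k=\E[J/(J+1)\mid A]$. Now use Jensen's inequality and $\E[J\mid A]\leq\E J/p_k^2=V/p_k^2$.
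\end{proof}

The second is a complex form of the usual saddle point approximation.

\begin{lem}\label{large}
There are absolute constants $c,C,V_0>0$ such that the following holds if $V\geq V_0$. There exist $k_0\in\R$, $B>0$ and a function $h$, holomorphic on $|\zeta|\leq c$ and real for real $\zeta$, such that
\[
p_k=B\exp\Big(-Vh\Big(\frac{k-k_0}V\Big)\Big)\qquad\text{for integers $k$ with }|k-k_0|\leq cV,
\]
\[
h(0)=h'(0)=0,\qquad |h''(\zeta)-1|\leq C(|\zeta|+V^{-1})\leq\tfrac12 .
\]
\end{lem}
\begin{proof}
All implied constants are absolute. Let $M(w)=\E e^{w(S-m)}$. For $|w|\leq1$, the real part of $1-b_j+b_je^w$ is at least $e^{-1}\cos1$. So $\Psi=V^{-1}\log M$ is holomorphic there, and
\[
\Psi''(w)=\frac1V\sum_j\frac{b_j(1-b_j)e^w}{(1-b_j+b_je^w)^2}=1+O(|w|),\qquad\Psi(0)=\Psi'(0)=0 .
\]
For real $u,\theta$ with $|u|\leq1$ and $|\theta|\leq\pi$, the identity
\[
\frac{|1-b+be^{u+i\theta}|^2}{(1-b+be^u)^2}=1-\frac{2b(1-b)e^u(1-\cos\theta)}{(1-b+be^u)^2}
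\]
gives
\begin{equation}\label{decay}
|M(u+i\theta)|\leq M(u)e^{-V(1-\cos\theta)/e}\leq e^{V\Psi(u)-V\theta^2/14}.
\end{equation}
The entire function
\[
P(z)=\frac1{2\pi i}\int_{-i\pi}^{i\pi}M(w)e^{-(z-m)w}\,dw
\]
is real on $\R$ and satisfies $P(k)=p_k$ at the integers.

Let $\eta>0$ be small and $|\zeta|\leq\eta^3$. The equation $\Psi'(w)=\zeta$ has a holomorphic solution $w_\zeta=\zeta+O(|\zeta|^2)$. The function $I(\zeta)=\zeta w_\zeta-\Psi(w_\zeta)$ satisfies $I(0)=I'(0)=0$ and $I''(\zeta)=1+O(|\zeta|)$. In the integral for $P(m+V\zeta)$, move the path to $\re w=\re w_\zeta$, adding two horizontal pieces at height $\pm\pi$. On the segment $w=w_\zeta+iy$, $|y|\leq\eta$, the integrand is
\[
\exp\big(-VI(\zeta)-\tfrac12Vy^2(1+O(\eta))\big).
\]
On the rest of the path $|\im w|\geq\eta/2$, so by (\ref{decay}) its modulus is at most $\exp(-V\eta^2/56+O(V\eta^3))$. Since $I(\zeta)=O(\eta^6)$, we can fix $\eta$ and then $V_0$ so that
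\[
A(\zeta):=\sqrt{2\pi V}\,e^{VI(\zeta)}P(m+V\zeta)\quad\text{satisfies}\quad|A(\zeta)-1|\leq\tfrac12 .
\]

Put $h_0=I-V^{-1}\log A$. Cauchy's estimates give $h_0'(0)=O(V^{-1})$ and $h_0''(\zeta)=1+O(|\zeta|+V^{-1})$ for $|\zeta|\leq\eta^3/2$. For large $V$, the function $h_0$ therefore has a real critical point $\zeta_0=O(V^{-1})$. Take $k_0=m+V\zeta_0$, $B=P(k_0)$ and $h(\zeta)=h_0(\zeta_0+\zeta)-h_0(\zeta_0)$. Finally choose $c$ small and enlarge $V_0$.
\end{proof}

\subsection{Proof of Proposition \ref{simple}}
Suppose that the proposition fails. Then there is a sequence of laws and exponents, with $t\to\infty$, such that
\begin{equation}\label{double}
\sum_k(-1)^k\ell(k)p_k^t=0\qquad\text{for every affine }\ell:\C\to\C .
\end{equation}
We omit the index of the sequence. Passing to a subsequence, we assume that $V$ and $v:=V/t$ both converge in $[0,\infty]$.

\medskip\noindent\emph{Case 1: $v\to0$.}
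Let $k_1$ be a mode. Replacing $S$ by $d-S$ if necessary, we assume $p_{k_1-1}\leq p_{k_1+1}$; in particular $p_{k_1+1}>0$. Then
\[
\frac{p_{k_1-1}}{p_{k_1}}\leq\sqrt{\rho_{k_1}},\qquad\frac{p_{k_1+2}}{p_{k_1+1}}=\rho_{k_1+1}\frac{p_{k_1+1}}{p_{k_1}} .
\]
We claim that the $t$-th powers of both ratios tend to zero. If $V$ is bounded, then $p_{k_1}$ is bounded below by Chebyshev's inequality. Lemma \ref{small} keeps the first ratio away from one. It does the same for the second when $p_{k_1+1}\geq p_{k_1}/2$, and otherwise that ratio is at most $1/2$. If $V\to\infty$, then Lemma \ref{large} and log-concavity give $|k_1-k_0|\leq1$. Hence $t\log\rho_k=-(1+o(1))/v\to-\infty$ for $k=k_1,k_1+1$. This proves the claim.

By log-concavity, there is $\varepsilon\to0$ such that $p_{k_1-j}^t$ and $p_{k_1+1+j}^t$ are at most $\varepsilon^jp_{k_1}^t$ for all $j\geq1$. With $\ell(k)=k_1+1-k$, the sum in (\ref{double}) is $(-1)^{k_1}p_{k_1}^t(1+o(1))$, a contradiction.

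\medskip
In the remaining cases $V\to\infty$, so Lemma \ref{large} applies. Put $q_k=(p_k/B)^t$. For real $\zeta$ we have $h(\zeta)\geq\zeta^2/4$ and $|h'(\zeta)|\geq|\zeta|/2$. Hence
\begin{equation}\label{gauss}
q_k\leq e^{-(k-k_0)^2/(4v)}\qquad(|k-k_0|\leq cV).
\end{equation}
Once $|k-k_0|\geq cV/3$, a step away from $k_0$ multiplies $q_k$ by at most $e^{-ct/6}$. This holds for the first such step by the bound on $h'$, and for later steps by log-concavity. Therefore
\begin{equation}\label{tail}
\sum_{|k-k_0|\geq cV/3}|k-k_0|\,q_k=O\big(Ve^{-c^2tV/36}\big).
\end{equation}

\medskip\noindent\emph{Case 2: $v\to v_0\in(0,\infty)$.}
We may assume that the fractional part of $k_0$ tends to some $a$. Then $q_{\lfloor k_0\rfloor+j}\to e^{-(j-a)^2/(2v_0)}$ for each $j\in\mathbb Z$. By (\ref{gauss}) and (\ref{tail}), we can pass to the limit in (\ref{double}). So $\sum_je^{-(j-a)^2/(2v_0)}x^j$ has a multiple zero at $-1$. With $Q=e^{-1/(2v_0)}$ and $y=e^{a/v_0}x$, this series is a constant multiple of Jacobi's triple product
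\[
\sum_{j\in\mathbb Z}Q^{j^2}y^j=\prod_{n\geq1}(1-Q^{2n})(1+Q^{2n-1}y)(1+Q^{2n-1}y^{-1}).
\]
All zeros of this product are simple, a contradiction.

\medskip\noindent\emph{Case 3: $v\to\infty$.}
Let $g(z)=\exp(-tVh((z-k_0)/V))$, so that $g(k)=q_k$ for $|k-k_0|\leq cV$. By Rouch\'e's theorem, $h'(\zeta)=i\pi/t$ has a solution $\zeta_*=(i\pi/t)(1+o(1))$. Put $z_*=k_0+V\zeta_*$ and $y=\im z_*$. Then $y\sim\pi v$ and $z_*-k_0=o(V)$. We choose
\[
\ell(z)=z-\overline{z_*}.
\]
Let $R$ be the rectangle with horizontal sides at height $\pm y$ and vertical sides through half-integers nearest to $k_0\pm cV/2$. It lies in the domain of $g$, and the residue theorem gives
\[
\sum_{k\in R\cap\mathbb Z}(-1)^k\ell(k)q_k=\int_{\partial R}\frac{\ell(z)g(z)}{2i\sin\pi z}\,dz .
\]

On the upper side, $1/(2i\sin\pi z)=-e^{i\pi z}(1+o(1))$ uniformly. The point $z_*$ is a critical point of $g(z)e^{i\pi z}$. Its critical value $\Omega$ satisfies $|\Omega|=e^{O(v)}$, because $tVh(\zeta_*)=O(v)$. For $z=z_*+s$ on the upper side, Taylor's formula gives
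\[
g(z)e^{i\pi z}=\Omega\exp\Big(-\frac{s^2}{2v}\theta(s)\Big),\qquad\theta(s)=2\int_0^1(1-u)\,h''\Big(\zeta_*+\frac{us}V\Big)du .
\]
Here $\re\theta(s)\geq1/2$, and $\theta(s)\to1$ when $s/\sqrt v$ is bounded. Also $\ell(z)=2iy+s$. After the substitution $s=\sqrt v\,\sigma$, dominated convergence shows that the upper side contributes a term of modulus
\[
(1+o(1))\,2y\sqrt{2\pi v}\,|\Omega|,
\]
which is of order $v^{3/2}|\Omega|$.

On the lower side, $z=\overline{z_*}+s$ and $\ell(z)=s$. By conjugation symmetry, its contribution is
\[
O\Big(|\Omega|\int_\R|s|e^{-s^2/(4v)}ds\Big)=O(v|\Omega|).
\]
On the vertical sides, $|\sin\pi z|\geq1$ and $\re h((z-k_0)/V)\geq c^2/16-o(1)$. These sides contribute $O(V^2e^{-c^2tV/36})$, and by (\ref{tail}) so do the integers outside $R$. Since $tV=t^2v$ and $t\to\infty$, this is $o(|\Omega|)$.

The upper side therefore dominates, and the sum in (\ref{double}) is non-zero. This contradiction completes the proof. \qed

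\end{document}
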